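# Local search is slow on valued constraint graphs that are almost forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local search is fast on Boolean valued constraint satisfaction problems (VCSPs) whose constraint graph is a forest. It is also fast if deleting a few variables leaves no edges. Is it fast if deleting a few variables leaves a forest? We show that it is not, whatever the update rule. We construct VCSPs on $N$ Boolean variables with feedback vertex set number at most two in which every ascent from a designated assignment has length $2^{\Omega(N)}$. These ascents all reach the same peak, and computing it is PSPACE-hard. The two additional variables can be replaced by one three-valued variable, which gives treewidth two. Alternatively, constantly many additional Boolean variables allow all constraints to be binary. For greedy local search, one Boolean variable added to a forest of stars is enough. Thus steepest ascents can be exponential at treedepth three, the smallest possible value.

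## 1 Introduction

Local search maximizes a fitness function by changing one variable at a time for as long as this increases fitness. The resulting sequence of assignments is an *ascent*. When the fitness function is a sum of valued constraints, we would like to tell from the constraint graph whether ascents are short. Kaznatcheev [5] poses this as a question of parameterized complexity: which structural parameters of the graph guarantee efficient local search?

For Boolean variables, two guarantees are known. On forests, all ascents have at most quadratic length [6]. If deleting $k$ of the $N$ variables leaves no edges, then greedy local search takes at most $2^{2k}(N-k+1)$ steps [5]. The standard parameter that covers both cases is the *feedback vertex set number*: the least number of vertices whose deletion leaves a forest. When it is bounded, a global optimum is easy to find by trying all values of the deleted variables and using dynamic programming on the forest. Can local search at least find a local optimum quickly?

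Previous lower bounds do not answer this. All ascents can be exponential at maximum degree four [9, 10] and at pathwidth three [8]. The steepest ascent, which greedy local search follows, can be exponential at pathwidth two [7]. But these constructions are chains of gadgets with linearly many disjoint cycles, so their feedback vertex set number is linear. They leave open a bound of $2^{O(k)}N^{O(1)}$ for feedback vertex set number $k$.

The closest result is due to Cohen, Jeavons, Kaznatcheev, van Marle and Vazquez Alferez [1]. They obtain *some* exponential ascent by adding one variable to a matching, which gives treedepth three. They also prove that at treedepth three a linear ascent always exists. For steepest ascents at that treedepth, their lower bound is quadratic.

There is a related question for treewidth. Kaznatcheev and Volgering [8, Conjecture 8] conjecture that Boolean VCSPs of treewidth two have a polynomial ascent from every assignment. Heimann, Hoang and Hougardy [4] show that this fails, even on paths, if every variable may take five values.

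In this paper we show that bounded feedback vertex set number does not guarantee efficient local search. We prove $2^{\Omega(N)}$ lower bounds in the following settings.

| Added to a Boolean forest | Arity | Exponential ascents | Result |
|---|---|---|---|
| one Boolean variable (treedepth three) | 3 | steepest | Theorem 1 |
| one three-valued variable (treewidth two) | 3 | all | Theorem 8 |
| two Boolean variables | 3 | all | Theorem 8 |
| constantly many Boolean variables | 2 | all | Theorem 10 |

The second row shows that the conjecture of [8] does not survive giving a third value to a single variable. In the last three rows, computing the peak that local search reaches is PSPACE-hard. Such hardness is classical for PLS-complete problems [12], whereas here even the global optimum is easy.

In each construction the additional variables form a clock. The clock determines which variables of the forest may change. The forest runs a binary counter, and each increment pays for further turns of the clock. Section 3 gives the simplest version, for steepest ascents. Section 4 shows how to compute on a forest, and Sections 5 and 6 force every ascent to follow that computation.

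Several ingredients come from earlier work. Using a counter to pay for the simulation of an asymmetric network by a symmetric one is an idea from the theory of Hopfield networks [11, 13]. Blocking central variables until all their neighbours have moved appears in [5, Example 6]. Scheduling greedy local search by deliberately small gains is a technique of [7]; see also [3]. Storing bits with their complements is the usual double-rail encoding [2]. What we add is a way to do this on a single forest, with a clock that needs only three phases.

## 2 Background

A VCSP-instance has variables with finite domains and integer-valued constraints. Its *fitness function* is the sum of the constraints. The *arity* of a constraint is the number of its variables, and an instance is *binary* if all arities are at most two. The *constraint graph* joins any two variables that share a constraint.

A *step* changes one variable to any other value of its domain. Its *gain* is the change in fitness. A *local peak* is an assignment with no step of positive gain. An *ascent* is a sequence of steps of positive gain that ends at a local peak. It is *steepest* if each step has the largest available gain.

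If deleting one vertex leaves a forest, the graph has treewidth at most two. If it leaves a disjoint union of stars, the graph has treedepth at most three.

We write $[\cdot]$ for the truth value of a condition, and $p\oplus q=p+q-2pq$ for bits $p,q$. We often give a variable $p$ a private leaf $q$, called its *latch*. If $p=q$, a sufficiently large penalty on $p\oplus q$ prevents either from flipping.

## 3 Exponential steepest ascent with one additional variable

The instance $\mathcal S_n$ has a Boolean clock $z$ and a star for each *side* $\sigma\in\{0,1\}$ and index $1\le k\le n$. The star has a centre $p=p_{\sigma,k}$, a latch $q$, and two further leaves $r,r'$. Set
$$s_k=3^{n-k},\qquad U=24ns_1,\qquad H=2^{n+1}U.$$
The fitness is $-Uz$ plus the following contribution from each star:
$$
\begin{cases}
3s_k\big((p\oplus r)+(p\oplus r')\big)-2s_k(p\oplus q)&\text{if }z=\sigma,\\[2pt]
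-5s_1\big((p\oplus r)+(p\oplus r')\big)-H(p\oplus q)+2^kUp&\text{if }z\ne\sigma.
\end{cases}
$$
There are $8n+1$ variables, the arity is three, and deleting $z$ leaves disjoint stars.

**Theorem 1.** *Every steepest ascent of $\mathcal S_n$ from the all-zero assignment flips $z$ at least $2(2^n-1)$ times.*

*Proof.* Let $c_\sigma=\sum_k2^{k-1}p_{\sigma,k}$. Call a star *at rest* if its four variables agree. Call an assignment a $(t,\sigma)$-*start* if:

- $z=\sigma$, and all stars of side $\sigma$ are at rest;
- every latch agrees with its centre;
- $c_\sigma=t$ and $c_{1-\sigma}=t+\sigma$.

The all-zero assignment is a $(0,0)$-start. We follow steepest ascent from a $(t,\sigma)$-start with $t\le 2^n-2$.

On side $1-\sigma$, no centre or latch has positive gain, because $H>2^nU+10s_1$. The terms with coefficients $3s_k$, $2s_k$ and $5s_1$ contribute at most $18ns_1$ in absolute value to the gain of $z$. Hence that gain is within $18ns_1$ of
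$$U\big(2(c_\sigma-t)-1\big)-H\cdot\#\{\text{disagreeing latches on side }\sigma\}.\tag{1}$$
In particular, it is negative while $c_\sigma\le t$.

On side $\sigma$, a star at rest offers gain $4s_k$ at its centre and $3s_k$ at each of $r,r'$. Once its centre has flipped, its only improving step flips the latch, with gain $2s_k$. After that it has none.

Steepest ascent therefore first brings side $1-\sigma$ to rest, by leaf flips of gain $5s_1$. Since $2s_k>4s_{k+1}$, it then flips centre and latch in stars $1,2,\dots$ of side $\sigma$, in that order. We have $c_\sigma\le t$ until a centre flips from $0$ to $1$, and then $c_\sigma=t+1$. By (1), $z$ is blocked until this centre's latch follows. At that point $z$ has gain at least $6ns_1$, which exceeds every other gain, so $z$ flips.

Thus a $(t,0)$-start leads to a $(t,1)$-start, which leads to a $(t+1,0)$-start. ∎

Both graph parameters in Theorem 1 are optimal. Graphs of treedepth two, like graphs of feedback vertex set number zero, are forests, where all ascents are at most quadratic [6].

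## 4 Construction of computations on forests

To control every ascent, we first describe the computation that ascents will follow. No fitness function is involved in this section.

Fix a PSPACE-complete language $L$ decided by a deterministic one-tape Turing machine in linear space. Such a language exists by padding. We assume that the machine halts with its head on the first cell and then remains unchanged. For an input $\omega$, let $n=C(|\omega|+1)$. The constant $C$ is large enough that the machine uses at most $n$ cells and halts in fewer than $2^n$ steps. Every construction below takes time polynomial in $n$.

### 4.1 Programs

**Definition 2.** A *program* consists of a forest with an initial bit $x_i$ at each vertex and a list of instructions. An instruction has an independent set $A$ of *active* vertices and a threshold $\theta_i\in\{0,\dots,\deg(i)+1\}$ for each $i\in A$. It performs
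$$x_i:=\Big[\sum_{j\sim i}x_j\ge\theta_i\Big]\qquad(i\in A).$$
The list is executed repeatedly, in *passes* numbered from $0$.

The threshold $\deg(i)+1$ *clears* $i$, that is, sets it to $0$.

**Proposition 3.** *There are constants $P'<P$ such that for every $\omega$ there is a program with $O(n)$ vertices and $P$ instructions as follows. Call the moment after its first $P'$ instructions the midpoint of a pass. There are disjoint vertex sets $B,B'$, linear functions $E$ of the bits in $B$ and $E'$ of the bits in $B'$ with integer coefficients between $0$ and $2^n$, and vertices $o\in B$, $o'\in B'$, such that:*

*(a) in each pass, no vertex of $B$ is active before the midpoint and no vertex of $B'$ is active after it;*

*(b) $E=E'$ at the start of every pass;*

*(c) in pass $t<2^n$, we have $E=t$ at the start and $E'=t+1$ at the midpoint;*

*(d) from pass $2^n$ onwards, $x_o\vee x_{o'}=[\omega\in L]$, even if the active vertices of the current instruction are cleared.*

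*Proof.* We simulate a cellular automaton with cells $1,\dots,n$ and constant boundary cells $0,n+1$. One track runs the Turing machine in the usual way. It includes a bit indicating that the head is present and in the accepting state.

A second track holds bits $\beta_k,\gamma_k$, initially zero, with boundary value $\gamma_0=1$. Its rule is
$$(\beta_k,\gamma_k):=(\beta_k\oplus\gamma_{k-1},\ \beta_k\wedge\gamma_{k-1}).$$
Define the *count* as $\sum_{k=1}^n2^{k-1}(\beta_k+2\gamma_k)$. One update replaces $\beta_k+2\gamma_k$ by $\beta_k+\gamma_{k-1}$, so it adds $1-2^n\gamma_n$ to the count. While the count is below $2^n$ we have $\gamma_n=0$. The count after $t\le2^n$ updates is therefore $t$.

*The forest.* Take a path $a_0,\dots,a_{n+1}$. Attach to each $a_k$ a constant number of paths of length two. Call their middle vertices *gates* and their ends the *registers* of cell $k$. Between the operations below, all gates and all $a_k$ are zero.

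Let $S$ consist of one or two registers of a cell $k'\in\{k-1,k,k+1\}$, and let $\theta\in\{1,2\}$. The following instructions write $[\sum_{j\in S}x_j\ge\theta]$ to a target register of cell $k$ outside $S$:

1. Update the gates of $S$ with threshold $1$.
2. Update $a_{k'}$ with threshold $\theta$.
3. If $k'\ne k$, update $a_k$ with threshold $1$.
4. Clear the target.
5. Update the target's gate, and then the target, with threshold $1$.
6. Clear the gates used, then $a_{k'}$, then $a_k$.

No other register changes. For a fixed offset $k'-k$, all cells $k$ in one residue class modulo $3$ can do this simultaneously, since an unused path vertex separates their operations. Thus constantly many instructions perform a copy, conjunction or disjunction in every cell.

*The simulation.* Give each cell two banks of registers and some scratch registers. Each bank stores every bit of the cell's state and its complement. Both initially hold the initial state. Let $B$ be the union of the first banks and $B'$ the union of the second banks.

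Each bit of the next state, and its complement, has a constant-size disjunctive normal form in the literals stored by three consecutive cells. So a constant number $P'$ of instructions compute the next configuration from $B$ into $B'$ without writing to $B$. The remaining instructions copy $B'$ to $B$. This gives (a).

Let $E,E'$ read the count from the respective banks. This gives (b) and (c).

Let $o,o'$ hold the acceptance bit of cell $1$. If $\omega\notin L$, both are always zero. If $\omega\in L$, then from pass $2^n$ onwards this bit is $1$ in the bank that is not being written. This gives (d). ∎

### 4.2 Balanced networks

A three-valued clock cannot name $P$ different instructions. We therefore move the instruction list into the forest.

**Definition 4.** A *network* is a forest with a proper colouring $\operatorname{col}$ by $\{0,1,2\}$, an initial state $x^0$, and for each vertex $i$ an integer affine function $g_i$ of its own bit and its neighbours' bits. *Tick* $t$ turns $x^t$ into $x^{t+1}$ by setting $x_i:=[g_i(x^t)>0]$ at every vertex of colour $t\bmod3$. We require these values $g_i(x^t)$ to be nonzero. *Round* $r$ consists of ticks $3r,3r+1,3r+2$.

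The network is *balanced* if there are numbers $m_0,m_1,m_2$ such that exactly $m_{t\bmod3}$ bits change in every tick $t$.

The coefficients need not be symmetric: $i$ may read $j$ without $j$ reading $i$. Any rule $x_i:=[\ell(x)\ge\theta]$ with integer coefficients has the required form, with $g_i=2(\ell-\theta)+1$.

**Proposition 5.** *For every $\omega$ there is a balanced network on $O(n)$ vertices, including $o$ and $o'$, and an integer linear function $D$ of its colour-$2$ bits, such that:*

*(a) $D$ increases in every round $r<2P\cdot2^n$;*

*(b) $x_o\vee x_{o'}=[\omega\in L]$ after every round $r\ge2P\cdot2^n$.*

*Proof.* Put $Q=2P$. At first we allow thresholds to depend on the round number modulo $Q$.

*Running the program.* Colour the forest of Proposition 3 with $0$ and $1$. At a vertex of degree $d$ in this forest, use the rule
$$x_i:=\Big[(d+1)x_i+\sum_{j\sim i}x_j\ge\theta\Big].$$
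Each instruction takes two rounds. An inactive vertex uses $\theta=d+1$ in both, and keeps its bit. An active vertex first uses $\theta=2d+2$, which clears it, and then uses its threshold from the instruction. Its neighbours are inactive, so this executes the instruction. Part (b) follows from Proposition 3(d).

*Defining $D$.* Attach a leaf $\ell_i$ of colour $2$ to each $i\in B\cup B'$. For $i\in B$, it copies $x_i$ in the first $2P'$ rounds of each pass and is set to zero in the others. For $i\in B'$, it is set to zero in the first $2P'$ rounds and copies $x_i$ in the others. These rules are $[x_i\ge1]$ and $[x_i\ge2]$.

Also add isolated colour-$2$ vertices $e_0,\dots,e_{Q-1}$, where round $r$ sets $e_j:=[r\equiv j\pmod Q]$. Define
$$D=Q\,E(\ell)+Q\,E'(\ell)+\sum_{j=0}^{Q-1}\big(j-Q\,[j\ge2P']\big)e_j.$$
Start with $e_{Q-1}=1$ and all other new bits zero, so that $D=-1$. By Proposition 3(a) and (c), $D=r$ after each round $r<Q2^n$. This proves (a).

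*Making the rules independent of the round.* Consider a path $y_1,\dots,y_{Q-1}$ with constants $y_0=1$, $y_Q=0$ and rule
$$y_j:=[y_{j-1}+y_{j+1}-y_j\ge1].$$
Start from zero and update odd and even positions alternately, odd first. Updates $1,\dots,Q-1$ turn on $y_1,\dots,y_{Q-1}$ in order. Update $Q$ changes nothing. Updates $Q+1,\dots,2Q-1$ turn the bits off in reverse order, and update $2Q$ changes nothing. Thus the path has a period of $Q$ rounds, and its tip $y_{Q-1}$ is $1$ after exactly one of every $Q$ updates of the tip.

Attach $Q$ private copies of this path by their tips to every vertex $i$ constructed so far. Colour each copy alternately with the two colours other than $\operatorname{col}(i)$. Start copy $j$ at the point of its orbit for which $i$ sees a $1$ at the tip exactly in rounds congruent to $j$. The periodic threshold of $i$ is now a fixed linear combination of its tips. The graph is still a forest.

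*Balancing.* Write $s_i=2x_i-1$. After scaling $g_i$, each rule is
$$s_i:=\operatorname{sign}\Big(b_i+\sum_jw_{ij}s_j\Big)$$
with integer coefficients, where $j=i$ is allowed. Eliminate $b_i$ by reading, with weight $b_i$, a new private leaf of another colour. This leaf starts at $+1$ and copies itself.

Now add a disjoint twin of the whole network, with the same colours and initial state, and with weights
$$w'_{ij}=\begin{cases}w_{ij}&\text{if }\operatorname{col}(j)<\operatorname{col}(i),\\-w_{ij}&\text{otherwise.}\end{cases}$$
We claim that $s'_i=(-1)^ks_i$ whenever $i$ has been updated $k$ times. When $i$ is updated in round $r$, vertices of smaller colour have had $r+1$ updates and all others have had $r$. By induction,
$$\sum_jw'_{ij}s'_j=(-1)^{r+1}\sum_jw_{ij}s_j,$$
which proves the claim. At each update, therefore, exactly one of $i$ and its twin changes. The union is balanced. We keep $D,o,o'$ in the original copy. ∎

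## 5 All ascents exponential with two additional variables

### 5.1 Construction of $\mathcal T_\omega$ and $\mathcal B_\omega$

Take the network of Proposition 5 and let $m=m_0+m_1+m_2>0$. Replace each vertex $i$ by three Boolean variables $u_i,v_i,w_i$. Give each such variable $y$ a latch $y'$. We call all of these the *forest variables*.

In *phase* $\phi\in\{0,1,2\}$, vertex $i$ has *role* $(\phi-\operatorname{col}(i))\bmod3$. The role makes one of its three variables *open* and the other two *closed*. It also selects two terms:

| Role | Open variable | Update term | Check term |
|---|---|---|---|
| 0 | $u_i$ | $2u_i\,\hat g_i$ | $(u_i\oplus v_i)-(u_i\oplus w_i)$ |
| 1 | $v_i$ | $-2(u_i\oplus v_i)$ | $u_i\oplus w_i$ |
| 2 | $w_i$ | $-2(u_i\oplus w_i)$ | $-(u_i\oplus v_i)$ |

Here $\hat g_i$ is $g_i$ evaluated with $v_i$ for the vertex's own bit and $u_j$ for each neighbour $j$. Define
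$$
\begin{aligned}
\lambda_\phi&=\sum_i(\text{update term of }i)-\sum_{y\text{ open}}(y\oplus y'),\\
\kappa_\phi&=\sum_i(\text{check term of }i)-m_{(\phi-1)\bmod3},\\
\eta_\phi&=\big(2-[\phi=1]\big)\sum_{y\text{ closed}}(y\oplus y'),
\end{aligned}
$$
and
$$\tau_0=4D(u),\qquad\tau_1=4D(u)+1,\qquad\tau_2=4D(v)+2.$$
The term $\lambda$ performs a tick, $\kappa$ checks that the tick is complete, $\eta$ holds the closed variables still, and $\tau$ pays for advancing the clock.

A clock made of two bits needs a fourth phase. For it, put
$$
\begin{aligned}
\lambda_3&=\lambda_0-\lambda_1+\lambda_2,&\qquad \kappa_3&=\kappa_0-\kappa_1+\kappa_2-m,\\
\eta_3&=\eta_0-\eta_1+\eta_2,&\tau_3&=\tau_0-\tau_1+\tau_2+2=4D(v)+3.
\end{aligned}
$$
The coefficient of $y\oplus y'$ in $\eta_3$ is $1$, $4$ or $1$ according as $y$ is open in phase $0$, $1$ or $2$. So every variable is closed in phase $3$.

For $\phi\in\{0,1,2,3\}$, let
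$$\Phi_\phi=\lambda_\phi+U\tau_\phi+K\kappa_\phi-H\eta_\phi.$$
Choose the integers $U,K,H$ in this order. Take each larger than twice the sum of the absolute coefficients of the preceding terms, over all four phases. They have $O(n)$ bits. With this choice, values of $\Phi$ are compared lexicographically by
$$(-\eta,\ \kappa,\ \tau,\ \lambda),\tag{2}$$
both within a phase and between phases.

The instance $\mathcal T_\omega$ has the forest variables and a clock $h\in\{0,1,2\}$. Its fitness is $\Phi_h$.

The instance $\mathcal B_\omega$ has the forest variables and two Boolean clock variables $a,b$. Its fitness is
$$\Phi_0+a(\Phi_1-\Phi_0)+b(\Phi_2-\Phi_1)+(2U-Km)(1-a)b.$$
This equals $\Phi_0,\Phi_1,\Phi_2,\Phi_3$ at $ab=00,10,11,01$, respectively. In both instances, a clock step moves to the cyclically next or previous phase.

**Proposition 6.** *Both instances have $O(n)$ variables and arity at most three. Deleting their clock variables leaves a forest.*

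*Proof.* Each $\Phi_\phi$ is quadratic. Its binary scopes are $\{u_i,u_j\}$ for edges of the network, $\{u_i,v_i\}$, $\{u_i,w_i\}$, and the pairs $\{y,y'\}$. These form a forest. Every constraint involving forest variables adds at most one clock variable to a scope of this forest. ∎

### 5.2 Ascents in the landscapes of $\mathcal T_\omega$ and $\mathcal B_\omega$

For $t\ge2$, let $\alpha^t$ be the assignment to the forest variables in which every latch agrees with its variable and
$$u=x^t,\qquad v=x^{t-1},\qquad w=x^{t-2}.$$
Let $\phi=t\bmod3$. Then $\alpha^t$ and $\alpha^{t+1}$ differ on $m_\phi$ of the $u_i$, on $m_{\phi-1}$ of the $v_i$, on $m_{\phi-2}$ of the $w_i$, and on their latches. Here and in the next lemma, subscripts are taken modulo $3$. Call these $m$ non-latch variables *due*. All are open in phase $\phi$.

**Lemma 7.** *Start at $\alpha^t$ and keep the clock in phase $\phi=t\bmod3$. The improving steps flip each due variable once and afterwards its latch once, with different pairs interleaved arbitrarily. No other step on a forest variable is ever improving. When $d$ due variables have flipped,*
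$$\kappa_\phi=0,\qquad\kappa_{\phi+1}=d-m,\qquad\kappa_{\phi-1}=-d.\tag{3}$$

*Proof.* Flipping a closed variable or its latch increases $\eta_\phi$, so these variables stay fixed by (2).

Flipping an open variable or its latch changes neither $\eta_\phi$ nor $\tau_\phi$. It also leaves $\kappa_\phi$ unchanged. In role $0$, the check term vanishes because $v_i=w_i$. In the other roles, it does not contain the open variable. Hence these steps are decided by $\lambda_\phi$.

Each update term contains just one open variable, because the colouring is proper. In role $0$ we have $v_i=x_i^t$, so $\hat g_i=g_i(x^t)\ne0$. In every role, therefore, the update term prefers the open variable's value in $\alpha^{t+1}$ by at least $2$. This outweighs the latch penalty of $1$. A latch can improve only by copying its variable. This proves the description of the improving steps.

For (3), let $d_k$ be the number of due variables flipped at vertices of role $k$ in phase $\phi$. The sums of the check terms are as follows.

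| Vertices of colour | in $\kappa_\phi$ | in $\kappa_{\phi+1}$ | in $\kappa_{\phi-1}$ |
|---|---|---|---|
| $\phi$ | $0$ | $d_0$ | $-d_0$ |
| $\phi-1$ | $m_{\phi-1}$ | $d_1-m_{\phi-1}$ | $-d_1$ |
| $\phi-2$ | $0$ | $d_2-m_{\phi-2}$ | $m_{\phi-2}-d_2$ |
| constant term | $-m_{\phi-1}$ | $-m_\phi$ | $-m_{\phi-2}$ |

Adding the columns gives (3). ∎

Equation (3) is the reason for balancing the network. The clock cannot advance while a due flip is missing, and it cannot go back once a due flip has been made.

**Theorem 8.** *In each of $\mathcal T_\omega$ and $\mathcal B_\omega$, every ascent from $\alpha^2$ with the clock in phase $2$ has at least $2^n$ steps. All these ascents end at the same local peak, where $u_o\vee u_{o'}=[\omega\in L]$.*

*Consequently, all ascents from an assignment can have length $2^{\Omega(N)}$, and computing a local peak reachable from a given assignment is PSPACE-hard, in each of the following classes of VCSPs of arity three on $N$ variables:*

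*(a) instances of treewidth two in which one variable has three values and all others are Boolean;*

*(b) Boolean instances with feedback vertex set number at most two.*

*Proof.* Suppose an ascent is at $\alpha^t$ in phase $\phi=t\bmod3$. Until the clock changes, Lemma 7 applies, and $\eta_\phi=\kappa_\phi=0$. From (3) we also get
$$\kappa_3=2(d-m)\ \text{ if }\phi=2,\qquad\kappa_3=-2d\ \text{ if }\phi=0.$$
So in either instance, every phase $\psi$ reachable by one clock step has $\eta_\psi\ge0$ and $\kappa_\psi\le0$. By (2), the step can improve fitness only if both are zero.

Every variable open in phase $\phi$ is closed in phase $\psi$. Thus $\eta_\psi=0$ requires all latches to agree. The condition $\kappa_\psi=0$ requires $d=m$ for a forward step and $d=0$ for a backward step. A forward step is therefore possible only at $\alpha^{t+1}$, and a backward step only at $\alpha^t$. In $\mathcal B_\omega$, phase $3$ is entered with all latches agreeing, so no forest variable can change during it.

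It remains to compare $\tau$ at these assignments. Let $\delta_r$ be the change of $D$ in round $r$. Since $D$ changes only in the last tick of a round,
$$
\begin{array}{ll}
\tau_1-\tau_0=1&\text{at }\alpha^{3r+1},\\
\tau_2-\tau_1=1&\text{at }\alpha^{3r+2},\\
\tau_3-\tau_2=1,\quad\tau_0-\tau_3=4\delta_r-3,\quad\tau_0-\tau_2=4\delta_r-2&\text{at }\alpha^{3r+3}.
\end{array}
$$
Hence the forward step is always improving, except that the return to phase $0$ is improving exactly when $\delta_r\ge1$.

A backward step is never improving. At the initial assignment this follows from the second line above. Later, it would reverse the improving step that entered the current phase.

By induction, every ascent visits $\alpha^2,\alpha^3,\dots,\alpha^{3r+3}$, where $r$ is the first round with $\delta_r\le0$. Such a round exists because $D$ is bounded. The ascent ends there, in phase $2$ for $\mathcal T_\omega$ and in phase $3$ for $\mathcal B_\omega$.

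Proposition 5 gives $r\ge2P\cdot2^n$ and $u_o\vee u_{o'}=[\omega\in L]$. The consequences follow from Proposition 6 and the PSPACE-completeness of $L$. ∎

## 6 All ascents exponential with binary constraints

With binary constraints, the clock can alter only the unary terms of the forest. This is enough if we allow a larger clock of constant size. We work directly from the program of Proposition 3.

### 6.1 Construction of $\mathcal Q_\omega$

Add a disjoint copy of the program with complemented initial bits and thresholds $\deg(i)+1-\theta_i$. Execute the two copies together. Their states remain complementary, so each instruction sets exactly half of its active vertices to $1$. We keep $E,E',o,o'$ in the original copy.

Give each vertex $i$ a variable $p_i$ and a latch $q_i$. The clock includes Boolean *switches*. A switch $y$ contributes $yL_y$ to the fitness, where $L_y$ is affine in $p,q$. Each instruction, with active set $A$, has two *stages*, and each stage has two switches:

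| Stage | $L_y$ for the opening switch | $L_y$ for the checking switch |
|---|---|---|
| clear | $\sum_{i\in A}\big(H(p_i-q_i)-(2\deg(i)+1)p_i-q_i\big)$ | $-K\sum_{i\in A}p_i$ |
| evaluate | $\sum_{i\in A}\big(H(p_i-q_i)+(1-2\theta_i)p_i+q_i\big)$ | $K\big(\sum_{i\in A}q_i-\lvert A\rvert/2\big)$ |

Put $R=8P+2$. There is also a *bank switch*, with $L_y=3RU\big(E'(p)-E(p)\big)$.

The intended schedule begins with all switches off and runs through the stages in order. Each stage makes four toggles: opening on, checking on, opening off, checking off. The bank switch is turned on at the midpoint and off at the end of the pass.

This is a cyclic sequence of $R$ toggles, and consecutive toggles concern different switches. Let $Y^j$ be the vector of switch values before toggle $j$, with indices modulo $R$. To enforce the schedule, add clock variables $h_0,\dots,h_{R-1}$.

**Lemma 9.** *There is a nonnegative integer quadratic function $\pi$ of the clock variables whose zeros form an induced cycle of length $3R$ in their hypercube. Going round this cycle performs the scheduled toggles in order. Every integer function on the cycle extends to an integer quadratic function.*

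*Proof.* Let $S=\{j:h_j=1\}$ and $k=|S|$. Let $\Delta_j$ count the switches that differ from $Y^j$, excluding the switch of toggle $j$. This is an affine function of the switches. Set
$$\pi=\frac{(k-1)(k-2)}2+\#\{\text{cyclically nonconsecutive pairs in }S\}+\sum_jh_j\Delta_j.$$
All three terms are nonnegative and quadratic. Since $Y^j\ne Y^{j+2}$, the zeros are exactly
$$(\{j\},Y^j),\qquad(\{j\},Y^{j+1}),\qquad(\{j,j+1\},Y^{j+1})\qquad(0\le j<R).$$
In this cyclic order, each zero is adjacent to just its predecessor and successor.

To prescribe values at the first two zeros for $j$, use $h_j$ times an affine function of the switch of toggle $j$. Then correct the value at the third with a multiple of $h_jh_{j+1}$. ∎

Let $\iota$ be a quadratic function that numbers this cycle $0,\dots,3R-1$ in order, so that turning the bank switch on leads from $3R-1$ to $0$. The binary instance $\mathcal Q_\omega$ has fitness
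$$2\sum_{\text{edges }ij}p_ip_j-H\sum_i(p_i\oplus q_i)+3RU\,E(p)+\sum_yyL_y+U\iota-W\pi.$$
Choose the weights in the following order:

1. $U$ exceeds $\lvert L_y-H\sum_{i\in A}(p_i-q_i)\rvert$ for every opening switch and every assignment.
2. $K>U$.
3. $H$ exceeds the total absolute weight of all terms that involve $p$ or $q$ and have no factor $H$.
4. $W$ exceeds twice the total absolute weight of all terms other than $W\pi$.

All weights have $O(n)$ bits. Deleting the $12P+3$ clock variables leaves a forest.

### 6.2 Ascents in the landscape of $\mathcal Q_\omega$

**Theorem 10.** *There is a constant $k$ such that binary Boolean VCSPs with feedback vertex set number at most $k$ can have all ascents from an assignment of length $2^{\Omega(N)}$. Computing a local peak reachable from a given assignment is PSPACE-hard on this class.*

*Proof.* Start $\mathcal Q_\omega$ with $p=q$ equal to the initial state of the doubled program and with the clock at $(\{0\},Y^0)$. The weight $W$ confines the clock to the cycle of Lemma 9. A step on some $h_j$ gains $U$ forwards and $-U$ backwards.

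We show by induction that the ascent executes the stages in order, with $p=q$ between stages. A pair $(p_i,q_i)$ whose bits agree is held fixed by $H$, unless an opening switch involving $i$ is on.

*Opening a stage.* Since $p=q$, turning the opening switch on gains $U+L_y>0$. For an active pair, the terms with factor $H$ now sum to $0$ at $00$, $10$ and $11$, and to $-2H$ at $01$. So no pair enters $01$. It follows that turning the switch back off, which gains $-U-L_y$, is not improving at any time during the updates below.

*Updating.* The terms with factor $3RU$ sum to $3RU\,E(p)$ before the midpoint and $3RU\,E'(p)$ after it. By Proposition 3(a), they do not involve an active vertex. The neighbours of active vertices are fixed.

In a clearing stage, the only improving steps on an active pair are therefore $11\to10\to00$.

In an evaluating stage, every active pair starts at $00$. The step to $10$ has gain $2\sum_{j\sim i}p_j-2\theta_i+1$, which is positive exactly when the instruction assigns $1$ to $i$. The pair's only further improving step is $10\to11$.

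*Checking and closing.* Turning the checking switch on gains $U+L_y$. Here $L_y=0$ if all these updates are complete, and $L_y\le-K$ otherwise. For an evaluating stage, this uses the fact that exactly $|A|/2$ vertices receive $1$. Thus the switch can turn on exactly when the updates are complete, at which point $p=q$.

The checking term creates no improving step on a pair. In a clearing stage it only discourages setting $p_i$. In an evaluating stage it rewards setting $q_i$, but from $00$ this enters $01$ and costs $2H$. Turning the opening switch off then gains $U-L_y>0$, and turning the checking switch off gains $U$.

*Changing banks.* At the end of a pass, $E=E'$, so turning the bank switch off gains $U$. At the midpoint, turning it on gains
$$3RU(E'-E)-(3R-1)U,$$
which is positive exactly when $E'>E$.

Any backward clock step not already considered would reverse an improving step with $p,q$ unchanged, so it is not improving. This completes the induction.

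Every ascent thus runs the program until the first midpoint with $E'\le E$, and ends there. By Proposition 3(c), this is in pass $2^n$ or later. By Proposition 3(d), the peak has $p_o\vee p_{o'}=[\omega\in L]$. Since $N=O(n)$, the theorem holds with $k=12P+3$. ∎

## 7 Discussion

Adding a bounded number of variables to an edgeless Boolean constraint graph keeps local search efficient [5]. Adding just two to a forest can make every update rule exponential. Feedback vertex set number therefore gives no bound of the form $f(k)N^{O(1)}$, or even $N^{f(k)}$, on the shortest ascent. By Theorem 10, restricting to binary constraints does not help.

The obstacle is also computational. A global optimum of our instances can be found in polynomial time, but finding the peak that ascents reach is PSPACE-hard. Following an ascent takes polynomial space, so this hardness is as strong as it can be.

For steepest ascents, the threshold is now exact: their worst-case length is quadratic at feedback vertex set number zero and exponential at one. For shortest ascents, one value remains undecided. We do not know whether a forest with a single additional *Boolean* variable always has a polynomial ascent. This is a special case of the conjecture of Kaznatcheev and Volgering, which we neither prove nor refute. Our construction needs its third phase in equation (3): with only two phases, the next and previous phases coincide, and one check term would have to equal both $d-m$ and $-d$. Theorem 8 shows that any proof of their conjecture must use that every variable is Boolean.

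We have not tried to minimize the constant in Theorem 10. Its least value is open, as is the length of steepest ascents at treedepth three when all constraints are binary.
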